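# The Exact Sample Complexity of Private Median Estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study median estimation under pure differential privacy, assuming only that the median lies in $[-R,R]$ and that the density is at least $L$ within distance $r$ of it. Earlier work describes the sample complexity up to constant factors. We determine it up to a factor $1+o(1)$ in two limits: as the error tends to zero at any confidence level, and as the failure probability tends to zero, uniformly in the other parameters. The optimal estimators run in worst-case time $O(n\log n)$. We also show that the rate of Tzamos, Vlatakis-Gkaragkounis and Zadik is not optimal when $Lr$ is close to $1/2$, and we give the correct rate. Our main tool is a variant of the exponential mechanism that spends almost no privacy on its normalizing constant.

## 1 Introduction

The median is the usual summary of heavy-tailed data, and such data, incomes for example, are often personal. When every sample is a person, a constant factor in the sample complexity is a constant factor in the number of people surveyed. It is therefore natural to ask exactly how many samples a private estimate of the median requires.

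**Our model.** We observe $n$ i.i.d. samples from a distribution with median $m$. We want an estimate $\hat m$ with $\mathbb P(|\hat m-m|\ge\alpha)\le\beta$, under the following constraint [DMNS06].

**Definition 1.1.** An algorithm $\mathcal A$ is *$\epsilon$-differentially private* ($\epsilon$-DP) if $\mathbb P(\mathcal A(X)\in S)\le e^{\epsilon d_H(X,X')}\,\mathbb P(\mathcal A(X')\in S)$ for all measurable $S$ and all $X,X'\in\mathbb R^n$. Here $d_H$ is the Hamming distance.

### 1.1 Our contributions

We work in the setting of [BA20, TVZ20]. Let $L,r,R>0$ with $Lr\le\frac12$.

**Assumption 1.2.** The distribution has a unique median $m\in[-R,R]$, and on $[m-r,m+r]$ it has a density that is at least $L$.

Such distributions are called *admissible*. Let $n_{\rm sc}$ be the least $n$ for which some $\epsilon$-DP algorithm meets the accuracy requirement on all of them. The main theorem of Tzamos, Vlatakis-Gkaragkounis and Zadik [TVZ20, Theorem 3.1] states that for $\epsilon<1$, $\beta<\frac12$ and $\alpha<\min\{r,R\}$,

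$$n_{\rm sc}=\Theta\Big(\frac{\log(1/\beta)}{L^2\alpha^2}+\frac{\log(1/\beta)}{\epsilon L\alpha}+\frac{\log(R/\alpha+1)}{\epsilon Lr}\Big),\tag{1.1}$$

with a polynomial-time estimator. Throughout, we write

$$\ell=\log\tfrac1\beta,\qquad a=L\min\{\alpha,r\},\qquad h=\tfrac12-Lr,\qquad K=\log\max\Big\{1,\frac{R}{\max\{\alpha,r\}}\Big\}.$$

Let $Z$ be a standard Gaussian, and let $\Lambda$ be independent of $Z$ with density $\frac12e^{-|x|}$.

**Theorem 1.3.** *Fix $L,r,R_0>0$ with $Lr<\frac12$, and let $n_0>0$ solve*
$$\mathbb P\Big(\Big|\frac{Z}{2\sqrt{n_0}}+\frac{\Lambda}{\epsilon n_0}\Big|\ge L\alpha\Big)=\beta .$$
*As $\alpha\to0$, uniformly over $\epsilon\in(0,1]$, $\beta\in(0,\frac12]$ and $R\ge R_0$,*
$$n_{\rm sc}=(1+o(1))\max\Big\{n_0,\ \frac{K}{2\epsilon Lr}\Big\}.$$
*The bound is attained in worst-case time $O(n\log n)$.*

For instance, $n_0\sim\ell/(\epsilon L\alpha)$ when $\epsilon\ll L\alpha$. The answer is a maximum, not a sum. Searching the range $[-R,R]$ is therefore asymptotically free until it becomes the dominant cost.

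Our second theorem fixes no parameter and drops the restrictions $\alpha<r$ and $Lr<\frac12$. It involves a quantity $N$, defined in (3.3) by two optimization problems in two variables each.

**Theorem 1.4.** *There are absolute constants $C,\beta_0>0$ such that, whenever $Lr\le\frac12$, $0<\alpha\le R$, $\epsilon\in(0,1]$ and $\beta\le\beta_0$,*
$$\big(1-C\ell^{-1/2}\big)N\le n_{\rm sc}\le\Big(1+C\sqrt{\log\ell/\ell}\Big)N .$$
*The upper bound is attained in worst-case time $O(n\log n)$.*

**Corollary 1.5.** *Let $b=(2a-h)_+$. For the same parameters and all $\beta\le\frac14$,*
$$n_{\rm sc}=\Theta\Big(\frac{\ell}{a\min\{a,\epsilon\}+b\min\{b/a,\epsilon\}}+\frac{K}{\epsilon Lr}\Big).$$

For $\alpha<r$ and $h\ge2L\alpha$, this agrees with (1.1). For $h\le L\alpha$, the first term of (1.1) disappears. Thus (1.1) can be too large by an unbounded factor, of order $\epsilon/(L\alpha)$. The gap in [TVZ20] is in the proof of Proposition 3.7 there, which asserts that locating a uniform distribution of width $2r$ takes $\Omega(r^2\ell/\alpha^2)$ samples. The midrange needs only $O(r\ell/\alpha)$.

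As in [TVZ20], our estimators know $L,r,R$, and we take $\epsilon\le1$. When $\beta$ stays fixed, we obtain the exact constant only in the limit of Theorem 1.3. For the other parameter values we then have only Corollary 1.5.

### 1.2 Our approach and techniques

The exponential mechanism [MT07] spends half of its privacy budget on its normalizing constant. For the median, its output density decays like $e^{-\epsilon nL|t-m|/2}$, at half the optimal rate. Splitting the budget between a coarse and a fine search loses a further factor. We avoid both losses in two steps.

1. We use weights that vary slowly where they are large and at full speed where they are small. If the fast-varying weights have small total mass on *every* dataset, then the normalizing constant is almost insensitive to the data.
2. We score each candidate by the maximum of several test statistics, which costs no additional privacy. One test is optimal against nearby alternatives and another against distant ones. A third ensures that few candidates score well at the same time.

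### 1.3 Further Related Work

Asi and Duchi [AD20] analyze the exponential (inverse sensitivity) mechanism for the median. It already runs in near-linear time, and they show that it has the asymptotic distribution of the sample median when $\epsilon\gg\log n/\sqrt n$. Private confidence intervals for the median appear in [DGM+21], and multivariate versions in [BMZ22, RJC22]. We know of no earlier exact constant for this problem in a regime where privacy has a cost.

Several ingredients come from earlier work.

- Reducing location estimation to a least favorable pair is due to Huber [Hub68].
- Canonne et al. [CKM+19] showed that clamped likelihood ratios give order-optimal private tests.
- The combination $\mathrm{KL}+\epsilon\,\mathrm{TV}$ gives exact constants for private bandits [AWH+25] and private e-values [JGB+26]. Lemma 2.2 is a finite-sample form of the double change of measure in [AWH+25], using a coupling as in [KV18].
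- Our statistic $B$ plays the role of the typical set of [TVZ20], and our failure symbol recalls propose-test-release [DL09].
- Adding Laplace noise to a Lipschitz extension of the median appears in [CD20].
- Proposition 3.9 refines the packing method [HT10]. Proposition 3.10 rests on the phenomenon behind the universal optimality of geometric noise [GRS09].

## 2 Preliminaries: The Selection Lemma

A statistic has *sensitivity* $s$ if changing one sample changes it by at most $s$. Maxima, minima and infima preserve sensitivity. All proofs are in the appendices.

**Lemma 2.1 (The Selection Lemma).** *Let $\epsilon,\theta\in(0,1]$ and $\gamma>0$. For each $j$ in a finite set, suppose we have:*

- *a score $D_j(X)$ of sensitivity $\epsilon$;*
- *a probability density $q_j(t\mid X)$ whose logarithm has sensitivity $\epsilon$ for each $t$;*
- *a data-independent probability density $\pi_j$ with $q_j\le e^\gamma\pi_j$.*

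*(We also allow $q_j=\pi_j$ to be a fixed point mass.) Put*
$$W_j(t)=\min\big\{e^{-\theta(D_j)_+}q_j(t\mid X),\ e^{2\gamma-D_j}\pi_j(t)\big\},\qquad z_j=\int W_j .$$
*Assume that for every $X$,*
$$\text{(S1)}\ \ \min_jD_j\le0,\qquad\qquad\text{(S2)}\ \ \sum_{j:\,D_j>\gamma}z_j\le\theta .$$
*Then sampling $(j,t)$ proportionally to $W_j(t)$ is $(1+9\theta)\epsilon$-DP. Moreover $\sum_jz_j\ge1$ and $z_j\le\min\{e^{-\theta(D_j)_+},e^{2\gamma-D_j}\}$. If $D_j\le\gamma$, then $W_j=z_jq_j$.*

For lower bounds we use the next lemma. We write $P^n[\cdot]$ for probabilities under $n$ samples from $P$.

**Lemma 2.2.** *Let $\mathcal A$ be $\epsilon$-DP with $\epsilon\le1$. Let $P,V,U$ be distributions with $|\log\frac{dV}{dP}|\le1$ $P$-almost surely, and let $J\ge n\,\mathrm{KL}(V\|P)+\epsilon n\,\mathrm{TV}(U,V)$. Then for every $S$ and $x>0$,*
$$U^n[\mathcal A\in S]\le e^{J+x}P^n[\mathcal A\in S]+6J/x^2 .$$

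## 3 A Sample-Optimal Estimator

### 3.1 The Model of Estimation

Multiplying the data by $L$, we assume from now on that $L=1$. Thus $r\le\frac12$ and $a=\min\{\alpha,r\}$. Put
$$\varrho=\max\{\alpha,r\},\qquad g=(r-2a)_+,\qquad z=\min\{a,r-a\}.$$
An admissible distribution is Lebesgue measure on $[m-r,m+r]$, which we call the *forced* mass, plus *free* mass $h$ on each side of $m$. The letter $C$ denotes absolute constants.

### 3.2 The Optimal Sample Complexity

The local exponent is
$$E=-\log\min_{0\le u\le w\le\epsilon/2}M_a(u,w),\qquad M_a(u,w)=2ae^{-w}+he^{w}+(h+g)e^{-u}+ge^{u}+2z .\tag{3.1}$$
The five coefficients of $M_a$ sum to one. For a probability vector $V=(V_1,V_2,V_3)$, let
$$d(V)=\mathrm{KL}\big(V\,\|\,(h,2r,h)\big),\qquad f(V)=\epsilon V_2+d(V)+\mathrm{kl}(V_3,h),\tag{3.2}$$
where $\mathrm{kl}$ is the binary relative entropy. With the convention $\ell/0=\infty$, define
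$$N_{\rm glob}(K,\ell)=\sup_V\min\Big\{\frac{\ell}{d(V)},\frac{K+2\ell}{f(V)}\Big\},\qquad N=\max\Big\{\frac{\ell}{E},\,N_{\rm glob}(K,\ell)\Big\}.\tag{3.3}$$

Fix a minimizer $(u,w)$ in (3.1). If $g=0$, we may and do take $u=w$.

**Lemma 3.1.**

(a) *$0<E\le3aw$ and $(2a+h)w^2+(h+2g)u^2\le3.3E$. If $g=0$, then $E\ge aw/2$.*

(b) *$f\ge2r(1-e^{-\epsilon})\ge\epsilon r$ and $f\ge2E$.*

(c) *The ratio of $N_{\rm glob}$ to $\frac{K+2\ell}{2\epsilon r}$ lies in $[1,\frac{\epsilon}{1-e^{-\epsilon}}]$. If $K>2\ell$, it is also at most $(1-\sqrt{2\ell/K})^{-1}$.*

(d) *Replacing $\epsilon$ by $c\epsilon$, with $c\le1$, multiplies $N$ by at most $1/c$.*

**Lemma 3.2.** *There are $\mu\ge1$ and $y\in[0,\epsilon]$ with the following properties. Let*
$$S_0=1-h+he^y,\qquad S_1=h+2re^{-\epsilon/\mu}+he^{-y/\mu},\qquad V=(h,\,2re^{-\epsilon/\mu},\,he^{-y/\mu})/S_1 .$$
*Then $V_3=he^y/S_0$, and*
$$N_{\rm glob}\,d(V)\le\ell,\qquad N_{\rm glob}\,f(V)=K+2\ell,\qquad N_{\rm glob}\,(-\log S_0-\mu\log S_1)=K+(1+\mu)\ell .$$

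### 3.3 The Optimal Algorithm at High Confidence

Let $\ell$ exceed a large absolute constant. Put $\theta=2\sqrt{\log\ell/\ell}$, and let $n\ge(1+20\theta)N$. Set
$$\lambda=nE,\quad \gamma=\theta\ell,\quad \xi=\theta\epsilon rn,\quad \ell'=(1+12\theta)\ell,\quad K'=K+4\xi,$$
$$\sigma=E/w,\qquad a'=a-\theta\sigma,\qquad \Delta=\theta\sigma\varrho/r .$$
The grid is $t_j=j\Delta$ for $|j|\le j^*=\lceil(R+\varrho)/\Delta\rceil$. *Cell* $j$ is $[t_j,t_{j+1}]$. Its midpoint is $c_j$, and its *window* is $I_j=[c_j-2\varrho,c_j+2\varrho]$. We check in Appendix B.1 that
$$\lambda\ge\ell',\quad \xi\ge\gamma,\quad n>N_{\rm glob}(K',\ell'),\quad a'+\Delta\le\alpha,\quad \Delta\le\varrho,\quad \#\{\text{cells}\}\le\xi e^K.\tag{3.4}$$

**The local test.** With $z'=\min\{a',r-a'\}$, define
$$\psi(x)=\operatorname{sign}(x)\big(u\mathbf 1\{|x|>z'\}+(w-u)\mathbf 1\{|x|>r-a'\}\big),\qquad T(t)=\sum_i\psi(X_i-t).$$
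The function $T$ is nonincreasing. The statistic $H_j=\max\{T(t_{j+1}),-T(t_j)\}$ is nonpositive when $T$ changes sign in cell $j$. The statistic
$$B=\inf_{t\in\mathbb R}\ \max_{k\ge0:\ 2^k\sigma\le r-a}\Big(\max\{T(t+2^k\sigma),-T(t-2^k\sigma)\}+2^k\lambda/4\Big)-7\lambda$$
is negative when $T$ falls steeply at all scales around some point. If no $k$ qualifies, then $B=-\infty$.

**Lemma 3.3.** *For every admissible distribution, $\mathbb Ee^{T(m+a')}$ and $\mathbb Ee^{-T(m-a')}$ are at most $e^{-(1-8\theta)\lambda}$, and $\mathbb Ee^B\le e^{-\lambda}$.*

**The global test.** Take $y$ and $S_0$ from Lemma 3.2 applied to $(K',\ell')$, and put $\tau=K'+\ell'+n\log S_0$. For an interval $I$, let $\nu,\nu^+,\nu^-$ count the samples in $I$, to its right and to its left. Define
$$G(I)=\max\{K'-\epsilon\nu,\ \ \tau-\epsilon\nu-y\nu^+,\ \ \tau-\epsilon\nu-y\nu^-\}.$$
Since $0\le y\le\epsilon$, enlarging $I$ cannot increase $G(I)$.

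**Lemma 3.4.** *For every admissible distribution, $G^*=G([m-r,m+r])$ satisfies $\mathbb E\min\{1,e^{G^*}\}\le3e^{-\ell'}$.*

**The estimator.** We score the cells and a failure symbol $\perp$ by
$$D_j=\max\{H_j,B,G(I_j)\},\qquad D_\perp=\min\Big\{T(t_{-j^*}),\,-T(t_{j^*}),\,-B,\,\min_j\max\{H_j,-G(I_j)\}\Big\}.$$
All scores have sensitivity $\epsilon$. We apply the Selection Lemma with point masses at $c_j$ for the cells and at $0$ for $\perp$, and we output the sampled point.

Call a cell *heavy* if its window contains at least $\theta rn$ samples, and *light* otherwise. Privacy rests on the following deterministic bound.

**Lemma 3.5.** *For every dataset and every $x\ge0$, at most $C\theta^{-2}(1+x/\lambda)^2$ heavy cells have $D_j\le x$.*

**Theorem 3.6.** *The estimator is $(1+9\theta)\epsilon$-DP. It fails with probability at most $\beta$ on every admissible distribution.*

### 3.4 The Optimal Algorithm at Fixed Confidence

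Here we work in the following regime.

**(F)** The numbers $r<\frac12$, $R_0>0$, $\beta_1>0$ and a sufficiently small $\theta\in(0,\frac1{20}]$ are fixed. We let $\alpha\to0$, uniformly over $\epsilon\le1$, $R\ge R_0$ and $\beta\in[\beta_1,\frac12]$.

Let $F_n$ be the empirical distribution function, and put $\gamma=\theta\epsilon rn$ and $\kappa=(1-\theta)n$. Take centers $c_j=jr/4$ for $|j|\le\lceil4R/r\rceil$, and let $\nu_j$ count the samples in $[c_j-2r,c_j+2r]$. Define
$$D_j=\epsilon n\max\Big\{(2-\theta)r-\tfrac{\nu_j}{n},\ F_n(c_j-\tfrac r4)-\tfrac12,\ \tfrac12-F_n(c_j+\tfrac r4)\Big\},\qquad D_\perp=-\min_jD_j,$$
$$\hat m_j=\sup_{|t-c_j|\le r/2}\Big\{t-\frac n\kappa\big(F_n(t)-\tfrac12\big)_+\Big\}.$$
The scores have sensitivity $\epsilon$, and $\hat m_j$ has sensitivity $1/\kappa$. We apply the Selection Lemma with $q_j$ the density of $\hat m_j+\Lambda/(\epsilon\kappa)$, with $\pi_j$ the density of $c_j+\Lambda$, and with a point mass at $0$ for $\perp$.

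**Theorem 3.7.** *In regime (F), let $n\ge(1+4\theta)\max\{n_0,K/(2\epsilon r)\}$. For small enough $\alpha$, this estimator is $(1+9\theta)\epsilon$-DP and fails with probability at most $\beta$ on every admissible distribution.*

### 3.5 Lower Bounds

Suppose that an $\epsilon$-DP algorithm with $n$ samples fails with probability at most $\beta\le\frac12$ on every admissible distribution, where $\alpha\le R$ and $\epsilon\le1$. The first bound comes from a least favorable pair.

**Proposition 3.8.** *For every $x>0$, we have $\frac12\le\beta e^{nE+x}+6nE/x^2$.*

The second comes from a packing, in which each distribution is first tilted as in Lemma 3.2.

**Proposition 3.9.** *We have $2\epsilon rn\ge K-C\sqrt K-C$. If $R\ge\varrho$, then also $n\ge(1-C\ell^{-1/2})N_{\rm glob}$.*

The third comes from a reduction to estimating the bias of a coin.

**Proposition 3.10.** *In regime (F), $n\ge n_0/(1+2\theta)^4$ for small enough $\alpha$.*

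## 4 A Near-Linear-Time Implementation of the Sample-Optimal Estimator

We count unit cost for real arithmetic, rounding, exponentials, logarithms and uniform random variables. The numbers $u,w,y$ do not depend on the data and are precomputed.

**Proposition 4.1.** *Both estimators run in worst-case time $O(n\log n)$.*

*Proof.* Sort the sample, so that any interval count costs $O(\log n)$.

Consider the estimator of Section 3.3. The values $H_j$ and $G(I_j)$ depend only on the positions of $t_j,t_{j+1},c_j$ relative to the numbers $X_i\pm z'$, $X_i\pm(r-a')$ and $X_i\pm2\varrho$. So the cells form $O(n)$ runs with constant scores. We sample a run, or $\perp$, by its total weight, and then a uniform cell in the run.

It remains to compute $B$. Since $r/\sigma=wrn/\lambda\le n$, there are $O(\log n)$ scales. We have $B=\inf_t\max\{B_1(t),B_2(t)\}$ for a nonincreasing step function $B_1$ and a nondecreasing step function $B_2$. Each can be evaluated in time $O(\log^2n)$, and their breakpoints lie in $O(\log n)$ translates of the sorted sample. A binary search in each translate finds the two consecutive breakpoints (possibly $\pm\infty$) between which the inequality $B_1>B_2$ ceases to hold. The infimum is attained at one of them or between them.

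For the estimator of Section 3.4, only $O(n)$ centers have $\nu_j>0$. Each sample enters the computation of $O(1)$ of the values $\hat m_j$. The other centers form $O(n)$ runs on which $D_j$ and $\hat m_j-c_j$ are constant. Each $W_j$ has $O(1)$ exponential pieces, so it can be integrated and sampled in constant time. ∎

## References

- [AD20] H. Asi, J. Duchi. Near instance-optimality in differential privacy. arXiv:2005.10630.
- [AWH+25] A. Azize, Y. Wu, J. Honda, F. Orabona, S. Ito, D. Basu. Optimal regret of Bernoulli bandits under global differential privacy. arXiv:2505.05613.
- [BA20] V.-E. Brunel, M. Avella-Medina. Propose, test, release: differentially private estimation with high probability. arXiv:2002.08774.
- [BMZ22] O. Ben-Eliezer, D. Mikulincer, I. Zadik. Archimedes meets privacy: on privately estimating quantiles in high dimensions under minimal assumptions. NeurIPS 2022.
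- [CD20] R. Cummings, D. Durfee. Individual sensitivity preprocessing for data privacy. SODA 2020.
- [CKM+19] C. Canonne, G. Kamath, A. McMillan, A. Smith, J. Ullman. The structure of optimal private tests for simple hypotheses. STOC 2019.
- [DGM+21] J. Drechsler, I. Globus-Harris, A. McMillan, J. Sarathy, A. Smith. Non-parametric differentially private confidence intervals for the median. arXiv:2106.10333.
- [DL09] C. Dwork, J. Lei. Differential privacy and robust statistics. STOC 2009.
- [DMNS06] C. Dwork, F. McSherry, K. Nissim, A. Smith. Calibrating noise to sensitivity in private data analysis. TCC 2006.
- [GRS09] A. Ghosh, T. Roughgarden, M. Sundararajan. Universally utility-maximizing privacy mechanisms. STOC 2009.
- [HT10] M. Hardt, K. Talwar. On the geometry of differential privacy. STOC 2010.
- [Hub68] P. Huber. Robust confidence limits. Z. Wahrscheinlichkeitstheorie verw. Gebiete 10, 1968.
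- [JGB+26] B. Jacobsen, T. Gonzalez, G. Brown, K. Fawaz, A. Ramdas. Optimal rates for differentially private hypothesis testing with e-values. arXiv:2605.28952.
- [KV18] V. Karwa, S. Vadhan. Finite sample differentially private confidence intervals. ITCS 2018.
- [MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
- [RJC22] K. Ramsay, A. Jagannath, S. Chenouri. Differentially private multivariate medians. arXiv:2210.06459.
- [TVZ20] C. Tzamos, E.-V. Vlatakis-Gkaragkounis, I. Zadik. Optimal private median estimation under minimal distributional assumptions. NeurIPS 2020; arXiv:2011.06202.

## A Proofs for Sections 2 and 3.2: Basic Lemmas

We use the Gibbs inequality $\mathrm{KL}(V\|P)\ge\mathbb E_V\phi-\log\mathbb E_Pe^\phi$, with equality when $dV\propto e^\phi dP$. We also use the data processing inequality for $\mathrm{KL}$.

### A.1 Proof of Lemma 2.1

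If $D_j\le\gamma$, then $q_j\le e^\gamma\pi_j\le e^{2\gamma-D_j}\pi_j$. Hence $W_j=e^{-\theta(D_j)_+}q_j$ and $z_j=e^{-\theta(D_j)_+}$. By (S1), $\mathcal Z=\sum_jz_j\ge1$. The upper bound on $z_j$ is immediate.

Let $d_H(X,X')=1$. Each $W_j(t)$ changes by a factor of at most $e^{(1+\theta)\epsilon}$. If $D_j(X)\le\gamma$, then
$$z_j(X')\le e^{-\theta(D_j(X'))_+}\le e^{\theta\epsilon}z_j(X).$$
For the other indices, $z_j(X')\le e^{2\epsilon}z_j(X)$. By (S2), and since $e^{2\epsilon}-1\le7\epsilon$,
$$\mathcal Z(X')\le e^{\theta\epsilon}\mathcal Z(X)+7\theta\epsilon\le e^{8\theta\epsilon}\mathcal Z(X).$$
By symmetry in $X$ and $X'$, the density $W_j(t)/\mathcal Z$ changes by a factor of at most $e^{(1+9\theta)\epsilon}$. ∎

### A.2 Proof of Lemma 2.2

Couple $Y\sim V^n$ and $Y'\sim U^n$ optimally and independently in each coordinate. Let $\Xi=\log\frac{dV^n}{dP^n}(Y)+\epsilon d_H(Y,Y')$, so that $\mathbb E\Xi\le J$.

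For $|t|\le1$ we have $t^2\le e(t-1+e^{-t})$. Taking $t=\log\frac{dV}{dP}$ gives $\mathbb E_Vt^2\le e\,\mathrm{KL}(V\|P)$. Therefore $\operatorname{Var}\Xi\le6J$, and $\mathbb P(\Xi>J+x)\le6J/x^2$.

Write $p(Y)=\mathbb P(\mathcal A(Y)\in S\mid Y)$. When $\Xi\le J+x$, privacy gives
$$p(Y')\le e^{\epsilon d_H(Y,Y')}p(Y)\le e^{J+x}\tfrac{dP^n}{dV^n}(Y)\,p(Y).$$
Taking expectations proves the lemma. ∎

### A.3 Proof of Lemma 3.1

We may rewrite (3.1) as
$$1-M_a(u,w)=2a(1-e^{-w})-h(e^w+e^{-u}-2)-g(e^u+e^{-u}-2).\tag{A.1}$$

(a) The right side of (A.1) is positive for small $u=w$, so $E>0$ and $w>0$. It is at most $2aw\le\frac12$, so $e^{-E}\ge\frac12$ and $E\le3aw$.

The function $s\mapsto M_a(su,sw)$ on $[0,1]$ equals $1$ at $s=0$ and is minimized at $s=1$. Its second derivative is at least $e^{-1/2}[(2a+h)w^2+(h+2g)u^2]$. Taylor's formula at $s=1$ gives the second bound, because $1-e^{-E}\le E$ and $2e^{1/2}\le3.3$.

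If $g=0$, optimality of $w$ gives $h(e^w-e^{-w})\le2ae^{-w}$. Hence
$$h(e^w+e^{-w}-2)=h(e^w-e^{-w})\tanh(w/2)\le awe^{-w}.$$
By (A.1), $E\ge2awe^{-w}-awe^{-w}\ge aw/2$.

(b) The Gibbs inequality gives $\epsilon V_2+d(V)\ge-\log(1-2r(1-e^{-\epsilon}))\ge2r(1-e^{-\epsilon})$. It also gives $\mathrm{kl}(v,h)\ge2wv-\log(1-h+he^{2w})$. Since $d(V)\ge\mathrm{kl}(V_1,h)$ and $\epsilon\ge2w$,
$$f(V)\ge-2\log\big((1-h)e^{-w}+he^w\big)\ge-2\log M_a(u,w)=2E .$$

(c) The lower bound comes from $V=(h,2r,h)$, and the first upper bound from (b). Suppose that some $V$ gives a value above $\frac{K+2\ell}{2\epsilon r}$ in (3.3). Then $d(V)\le2r\ell/K$. Since $d(V)\ge\mathrm{kl}(V_2,2r)\ge(2r-V_2)_+^2/(4r)$, we get $f(V)\ge\epsilon V_2\ge2\epsilon r(1-\sqrt{2\ell/K})$.

(d) Jensen's inequality gives $M_a(cu,cw)\le M_a(u,w)^c$. So $E$ is multiplied by at least $c$, and clearly so is $f$. ∎

### A.4 Proof of Lemma 3.2

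If $h=0$, take $\mu=1$ and $y=0$. Assume $h>0$, and fix $\mu\ge1$. As $y$ goes from $0$ to $\epsilon$, the quantity $V_3-he^y/S_0$ decreases strictly from a positive to a negative value. Its zero $y(\mu)$ is continuous in $\mu$. Let $V^\mu$ be the corresponding vector.

For any $V'$, the Gibbs inequality gives
$$\mu d(V')\ge-\mu\log S_1-\epsilon V'_2-yV'_3,\qquad \mathrm{kl}(V_3',h)\ge yV'_3-\log S_0 .$$
Both are equalities at $V'=V^\mu$. Hence
$$f(V')+(\mu-1)d(V')\ge\Gamma:=-\log S_0-\mu\log S_1,\quad\text{with equality at }V^\mu.\tag{A.2}$$

If $(K+2\ell)d(V^1)\le\ell f(V^1)$, choose $\mu=1$. Otherwise choose $\mu>1$ with $(K+2\ell)d(V^\mu)=\ell f(V^\mu)$. Such a $\mu$ exists because $d(V^\mu)\to0$ as $\mu\to\infty$, while $f\ge\epsilon r$.

Let $N'=(K+2\ell)/f(V^\mu)$. Then $N'd(V^\mu)\le\ell$, with equality if $\mu>1$. So $N'\Gamma=K+2\ell+(\mu-1)\ell$. By (A.2), every $V'$ has $N'f(V')\ge K+2\ell$ or $N'd(V')\ge\ell$. Thus $N_{\rm glob}\le N'$, and $V^\mu$ attains equality. ∎

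## B Proofs for Sections 3.3 and 3.4: The Optimal Algorithms

### B.1 Proof of (3.4)

We have $\lambda\ge(1+20\theta)\ell\ge\ell'$. Lemma 3.1(c) gives $\epsilon rn\ge\ell$, so $\xi\ge\gamma$. Since $f\ge\epsilon r$,
$$N_{\rm glob}(K',\ell')\le(1+12\theta)N_{\rm glob}(K,\ell)+4\theta n<n .$$
Since $\sigma\le3a\le3r$, we have $a'>0$, $\Delta\le\varrho$ and
$$a'+\Delta=a+\theta\sigma(\varrho-r)/r\le a+\varrho-r=\alpha.$$
Finally, the number of cells is at most $6e^K\varrho/\Delta$, and $\varrho/\Delta=wrn/(\theta\lambda)\le\xi/(2\theta^2\lambda)\le\xi/6$. ∎

### B.2 Proof of Lemma 3.3

Let $X$ denote one sample, and put $g'=(r-2a')_+\le g+2\theta\sigma$. Consider $\psi(X-m-a')$. It is at most $-u$ on the left free mass and at most $w$ on the right free mass. On the forced mass it takes the values $-w,-u,0,u$ with masses $2a',g',2z',g'$. Therefore, by (A.1),
$$\mathbb Ee^{\psi(X-m-a')}\le M_{a'}(u,w)\le M_a(u,w)+4w\theta\sigma=e^{-E}+4\theta E\le e^{-(1-8\theta)E}.$$
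Independence and reflection give the first two claims.

For the third, let $\varphi(t)=\mathbb E\psi(X-t)$. This function is nonincreasing, and Jensen's inequality gives $\varphi(m+a')<0<\varphi(m-a')$. So $t^*=\sup\{t:\varphi(t)\ge0\}$ is within $a'$ of $m$.

For $|t-m|\le r$, the contribution of the forced mass to $\varphi$ has derivative $\psi(m-r-t)-\psi(m+r-t)\le-w$ almost everywhere. The contribution of the free mass is nonincreasing. Hence $\varphi(t^*+s)\le-ws$ for $0<s\le r-a$.

At $t=t^*+s$, at most $2a'+s$ of the forced mass is farther than $r-a'$ from $t$. By Lemma 3.1(a),
$$\mathbb E\psi^2(X-t)\le2g'u^2+(2a'+2h+s)w^2\le7E+sw^2 .$$
Since $e^x\le1+x+0.6x^2$ for $|x|\le\frac12$, and $w\le\frac12$, we obtain $\log\mathbb Ee^{\psi(X-t^*-s)}\le5E-ws/2$. The reflected bound holds at $t^*-s$. Taking $t=t^*$ in the definition of $B$ and using $wn\sigma=\lambda$,
$$\mathbb Ee^B\le2\sum_{k\ge0}e^{5\lambda-2^k\lambda/2+2^k\lambda/4-7\lambda}\le e^{-\lambda}.\qquad∎$$

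### B.3 Proof of Lemma 3.4

We bound the three entries of $G^*$ separately, using $\min\{1,e^x\}\le e^{x/\mu}$ for $\mu\ge1$.

Take $\mu$ and $S_1$ from Lemma 3.2 applied to $(K',\ell')$. In the sum $\epsilon\nu+y\nu^+$, a forced sample contributes $\epsilon$, and a free sample to the right of $m$ contributes at least $y$. As $n>N_{\rm glob}(K',\ell')$,
$$\mathbb Ee^{(\tau-\epsilon\nu-y\nu^+)/\mu}\le e^{\tau/\mu}S_1^n=\exp\Big(\frac{K'+\ell'+n(\log S_0+\mu\log S_1)}{\mu}\Big)\le e^{-\ell'}.$$
The same bound holds for $\nu^-$.

For the first entry, let $S=2h+2re^{-\epsilon/\mu'}$ and $V'=(h,2re^{-\epsilon/\mu'},h)/S$. Take $\mu'=1$ if this gives $nd(V')\le\ell'$. Otherwise choose $\mu'>1$ with $nd(V')=\ell'$. Because $n>N_{\rm glob}(K',\ell')$, we have $nf(V')\ge K'+2\ell'$. Also $n\,\mathrm{kl}(V'_3,h)\le nd(V')\le\ell'$. Hence
$$-n\mu'\log S=n\epsilon V_2'+nd(V')+(\mu'-1)nd(V')\ge K'+\mu'\ell'.$$
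Thus $\mathbb Ee^{(K'-\epsilon\nu)/\mu'}\le e^{K'/\mu'}S^n\le e^{-\ell'}$. ∎

### B.4 Proof of Lemma 3.5

We may assume $B\le x$, since otherwise no cell qualifies. Let $k$ be least with $2^k>28+8x/\lambda$, so that $2^k\le C(1+x/\lambda)$.

*Case 1: $2^k\sigma\le r-a$.* The infimum defining $B$ is attained, since only finitely many values occur. So some $t$ has $T(t+2^k\sigma)<-x$ and $T(t-2^k\sigma)>x$. Every cell with $H_j\le x$ therefore meets $[t-2^k\sigma,t+2^k\sigma]$. As $\Delta\ge\theta\sigma$, there are at most $C(1+x/\lambda)/\theta$ such cells.

*Case 2: $2^k\sigma>r-a$.* If $g>0$, then $r<2(r-a)$. If $g=0$, then $r\le2a\le4\sigma$ by Lemma 3.1(a). In both cases $r\le C(1+x/\lambda)\sigma$.

Among the heavy cells with $H_j\le x$, take a maximal family whose midpoints are more than $5\varrho$ apart. Say it has $q$ members. Their windows are disjoint.

Suppose $q\ge3$. From the right endpoint of the first cell to the left endpoint of the last, $T$ drops by at most $2x$. Each sample in one of the $q-2$ middle windows lies between these endpoints, at distance more than $r$ from both. It therefore contributes $2w$ to the drop. Since $wrn\ge\lambda/3$, we get
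$$q\le2+\frac{x}{\theta wrn}\le2+\frac{3x}{\theta\lambda}.$$
At most $10\varrho/\Delta+1=10r/(\theta\sigma)+1\le C(1+x/\lambda)/\theta$ midpoints lie within $5\varrho$ of each member. Multiplying the two bounds finishes the proof. ∎

### B.5 Proof of Theorem 3.6

*Privacy.* Suppose $D_\perp>0$. Then $T$ changes sign on the grid, so some $H_j\le0$. For this $j$ we must have $G(I_j)<0$. Also $B<0$, so $D_j\le0$. This proves (S1).

For (S2), recall that $\theta\gamma=4\log\ell$ and $\xi\ge\gamma$. We bound three contributions.

- Light cells have $D_j\ge K'-\xi$. Their total weight is at most $\xi e^{K+2\gamma-K'+\xi}\le\xi e^{-\xi}$.
- A heavy cell with $D_j>\gamma$ has $z_j\le e^{-\theta\gamma/2}e^{-\theta D_j/2}$. By Lemma 3.5, and since $\theta\lambda\ge1$, these weights sum to at most
$$\ell^{-2}\int_0^\infty\tfrac\theta2e^{-\theta x/2}\,C\theta^{-2}(1+x/\lambda)^2\,dx\le C/\ell .$$
- If $D_\perp>\gamma$, then $z_\perp\le\ell^{-4}$.

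For large $\ell$, the total is at most $\theta$.

*Accuracy.* Call cell $j$ *wrong* if $|c_j-m|\ge\alpha$. Given the data, the failure probability is at most $z_\perp+\sum_{j\text{ wrong}}z_j$. Let $A=\min\{T(m-a'),-T(m+a')\}$. Lemma 3.3 gives $\mathbb Ee^{-A}\le2e^{-(1-8\theta)\lambda}$.

Since $a'+\Delta\le\alpha$, a wrong cell has $t_j\ge m+a'$ or $t_{j+1}\le m-a'$. Hence $H_j\ge A$. Every other cell has $I_j\supseteq[m-r,m+r]$, and so $G(I_j)\le G^*$. The grid extends beyond $m\pm a'$. Together these facts give $D_\perp\ge\min\{A,-B,-G^*\}$. By Lemmas 3.3 and 3.4,
$$\mathbb Ez_\perp\le e^{2\gamma}\big(2e^{-(1-8\theta)\lambda}+e^{-\lambda}+3e^{-\ell'}\big).$$

Put $A'=\min\{A_+,\lambda\}$. Wrong cells have $(D_j)_+\ge A'$. By Lemma 3.5, the heavy ones have total weight at most
$$e^{2\gamma}\int_{A'}^\infty C\theta^{-2}(1+x/\lambda)^2e^{-x}dx\le C\theta^{-2}e^{2\gamma-A'},$$
and $\mathbb Ee^{-A'}\le3e^{-(1-8\theta)\lambda}$.

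A light cell with $c_j>m$ has $D_j\ge\tau-\xi-y\,\#\{i:X_i>m+r\}$. Since $\mathbb P(X_i>m+r)\le h$, the expected total weight of these cells is at most
$$\xi e^{K+2\gamma+\xi-\tau}S_0^n\le\xi e^{-\xi}e^{-\ell'}.$$
Light cells with $c_j<m$ are symmetric.

For large $\ell$ we have $(1-8\theta)\ell'\ge(1+3\theta)\ell$. The failure probability is therefore at most
$$C\theta^{-2}e^{2\gamma-(1+3\theta)\ell}\le C\ell e^{-\theta\ell}\beta\le\beta.\qquad∎$$

### B.6 Proof of Theorem 3.7

Let $\mathcal E(s_1,s_2)=\mathbb P(|s_1Z+s_2\Lambda|\ge1)$ for $s_1,s_2\ge0$. This function is continuous and strictly increasing along rays. It is nondecreasing in each variable, because both densities are symmetric and unimodal. In particular $n_0$ is well defined, and in regime (F),
$$n_0=\Theta\big(\alpha^{-2}+(\epsilon\alpha)^{-1}\big).\tag{B.1}$$
The set $\{\beta_1\le\mathcal E\le\frac12\}$ is compact and avoids the origin. So we have the following fact.

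**(∗)** On this set, dividing both arguments by at least a fixed factor greater than one lowers $\mathcal E$ by at least a fixed positive amount. Multiplying them by at least such a factor raises $\mathcal E$ by at least a fixed positive amount.

By (B.1), $n$, $\epsilon n$ and $\gamma$ all tend to infinity.

*Privacy.* We have $|\hat m_j-c_j|\le1$, so $q_j\le e\epsilon n\,\pi_j\le e^\gamma\pi_j$. Condition (S1) holds by the definition of $D_\perp$.

Centers with $\nu_j<\theta rn$ have $D_j\ge(2-2\theta)\epsilon rn$. There are at most $11e^K$ centers, and $K\le(2-6\theta)\epsilon rn$. So these centers have total weight at most $11e^{-2\gamma}$.

At most $17/(\theta r)$ centers have $\nu_j\ge\theta rn$. Each of them, and also $\perp$, has weight at most $e^{-\theta\gamma}$ if its score exceeds $\gamma$. The sum in (S2) is therefore $o(1)$.

*Accuracy.* Let $F$ be the true distribution function. Write $X_i=F^{-1}(U_i)$ with $U_i$ i.i.d. uniform on $[0,1]$. By the Glivenko–Cantelli theorem for the $U_i$, we have $\|F_n-F\|_\infty\le\theta r/4$ with probability $1-o(1)$, uniformly in $F$.

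On this event, the center nearest to $m$ has $D_j\le-\gamma/2$, so $z_\perp=o(1)$. Every center with $|c_j-m|>r/3$ has $D_j\ge\epsilon rn/20>0$, and by the preceding two paragraphs these have total weight $o(1)$. Thus, except with probability $o(1)$, we select a center with $|c_j-m|\le r/3$ and $D_j\le\gamma$, and we output a sample from $q_j$.

For such $j$, the range of $t$ in the definition of $\hat m_j$ contains $[m-\frac r6,m+\frac r6]$ and is contained in $[m-r,m+r]$. Let $\hat U$ be the $\lceil n/2\rceil$-th smallest $U_i$, and let $Y=\hat U-\frac12$. Then $2\sqrt nY$ converges in law to $Z$. We may assume $|Y|<r/6$.

For $m-r\le t<m-Y_-$, we have $F(t)<\hat U$, so $F_n(t)<\frac12$. Hence $\hat m_j\ge m-Y_-$. For $t=m+Y_++s\le m+r$ with $s>0$, we have $F(t)\ge\hat U+s$. Hence $\hat m_j\le m+Y_++\rho$, where
$$\rho=\sup_{0\le s\le1-\hat U}\Big(s-\frac{\#\{i:\hat U<U_i\le\hat U+s\}}{\kappa}\Big).$$
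Let $\mathbb G_n$ be the uniform empirical process. The expression in parentheses equals
$$\frac{-\theta s-n^{-1/2}\big(\mathbb G_n(\hat U+s)-\mathbb G_n(\hat U)\big)}{1-\theta}.$$
By Donsker's theorem, $\mathbb G_n$ is bounded in probability and asymptotically equicontinuous. Treating $s\ge n^{-1/4}$ and $s<n^{-1/4}$ separately gives $\sqrt n\rho\to0$ in probability.

Thus $|\hat m_j-m|\le|Y|+\rho$ for all these $j$ simultaneously. The law of $2\sqrt n(|Y|+\rho)$ does not depend on $F$, and it tends to that of $|Z|$ in Kolmogorov distance. The probability $\mathbb P(|s+\Lambda/(\epsilon\kappa)|\ge\alpha)$ increases with $|s|$. So the failure probability is at most
$$\mathcal E\Big(\frac1{2\alpha\sqrt n},\frac1{\alpha\epsilon\kappa}\Big)+o(1).$$
Since $n\ge\kappa\ge(1+2\theta)n_0$, fact (∗) shows that this is eventually below $\beta$. ∎

## C Proofs for Section 3.5: Lower Bounds

### C.1 Proof of Proposition 3.8

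First let $\alpha\le r$, so that $a=\alpha$. Set $v=h$ if $g=0$, and $v=(h-\frac{2ag}{g+h})_+$ otherwise. Define probability measures $\pi_{\rm out}$ and $\pi_{\rm in}$ by
$$(2a+v)\pi_{\rm out}=\mathrm{Leb}_{[-a-r,\,a-r]}+v\,\mathrm{Unif}[-a-r,-a-g],\qquad \pi_{\rm in}=\mathrm{Unif}[a-r,-a].$$
Terms involving $\pi_{\rm in}$ are omitted when $g=0$. A check mark denotes reflection in the origin. Let
$$P_-=(2a+v)\pi_{\rm out}+(g+h-v)\pi_{\rm in}+\mathrm{Leb}_{[-z,z]}+g\check\pi_{\rm in}+h\check\pi_{\rm out},\qquad P_+=\check P_- .$$
The measure $P_-$ dominates Lebesgue measure on $[-a-r,r-a]$ and has mass $\frac12$ to the left of $-a$. So $P_\pm$ are admissible with medians $\pm\alpha$. If $\alpha>r$, then $g=z=0$. We use the same construction with $\pi_{\rm out}$ translated to the left by $\alpha-r$, and the medians are again $\pm\alpha$.

Put
$$\bar w=\tfrac12\min\Big\{\epsilon,\log\frac{2a+v}{h}\Big\},\qquad \bar u=\tfrac12\min\Big\{\epsilon,\log\frac{g+h-v}{g}\Big\},$$
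with $\bar u=\bar w$ if $g=0$. The choice of $v$ gives $0\le\bar u\le\bar w$, and $\bar u=\bar w$ whenever $v>0$.

Let $\phi$ be the odd function equal to $-\bar w$ on the support of $\pi_{\rm out}$, to $-\bar u$ on the support of $\pi_{\rm in}$, and to $0$ on $[-z,z]$. Then
$$M:=\mathbb E_{P_-}e^\phi=M_a(\bar u,\bar w)\ge e^{-E}.$$
Let $dV_-=e^\phi dP_-/M$ and $V_+=\check V_-$. Then $|\log(dV_-/dP_-)|\le1$.

On the negative half-line, $V_-\ge V_+$, with equality except where $\phi=-\epsilon/2$. Hence $\mathbb E_{V_-}\phi=-\frac\epsilon2\mathrm{TV}(V_-,V_+)$. With $U=(V_-+V_+)/2$, we get
$$\mathrm{KL}(V_\pm\|P_\pm)+\epsilon\,\mathrm{TV}(U,V_\pm)=-\log M\le E .$$
One of the events $\{\mathcal A\ge0\}$ and $\{\mathcal A\le0\}$ has probability at least $\frac12$ under $U^n$. The first is a failure under $P_-$, and the second is a failure under $P_+$. Apply Lemma 2.2 with $J=nE$. ∎

### C.2 Proof of Proposition 3.9

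We may assume $R\ge\varrho$, since otherwise $K=0$. Let $q=\lfloor R/\varrho\rfloor\ge e^K/2$, and let $m_j=-R+2j\varrho$ for $0\le j\le q$. The intervals $O_j=(m_j-\alpha,m_j+\alpha)$ are disjoint.

Let $\omega_j=\mathrm{Unif}[m_j-r,m_j+r]$. Let $\omega_+$ be the point mass at $R+2\varrho$, and define $\omega_-$ by $(1-h)\omega_-=h\delta_{-R-2\varrho}+2r\omega_0$. The distributions
$$P_0=(1-h)\omega_-+h\omega_+,\qquad P_j=h\omega_-+2r\omega_j+h\omega_+\quad(1\le j\le q)$$
are admissible, with medians $m_j$.

*First claim.* Some $j\ge1$ has $P_0^n[\mathcal A\in O_j]\le1/q$. Apply Lemma 2.2 with $P=V=P_0$, $U=P_j$, $J=2\epsilon rn$ and $x=\sqrt{24J}$. It gives $J+\sqrt{24J}\ge K-\log8$, which implies the claim.

*Second claim.* Let $\delta=C_0\ell^{-1/2}$ for a large constant $C_0$. Suppose that $\delta<1$ and $n\le(1-\delta)N_{\rm glob}$. Take $V$ from Lemma 3.2, and set
$$V^{(j)}=V_1\omega_-+V_2\omega_j+V_3\omega_+,\qquad U=(1-V_3)\omega_-+V_3\omega_+ .$$
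Then
$$\mathrm{KL}(V^{(j)}\|P_j)=d(V),\qquad \mathrm{KL}(U\|P_0)=\mathrm{kl}(V_3,h),\qquad \mathrm{TV}(V^{(j)},U)=V_2 .$$
By the explicit form in Lemma 3.2, both log-likelihood ratios are bounded by $1$.

Move a distribution $Q_j$ along the segment from $V^{(j)}$ to $U$. Stop when
$$J_1=nd(V)+\epsilon n\,\mathrm{TV}(Q_j,V^{(j)})$$
reaches $(1-\delta)\ell$, or when $Q_j=U$. Put $J_2=n\,\mathrm{kl}(V_3,h)+\epsilon n\,\mathrm{TV}(Q_j,U)$. In the first case $J_2=nf(V)-(1-\delta)\ell$, and in the second case $J_2\le nd(V)$. In both cases $J_2\le(1-\delta)(K+\ell)$.

Apply Lemma 2.2 to $(P_j,V^{(j)},Q_j)$ with $x=\sqrt{24\ell}$. For large $C_0$,
$$Q_j^n[\mathcal A\notin O_j]\le e^{-\delta\ell+\sqrt{24\ell}}+\tfrac14\le\tfrac12 .$$
Apply it again to $(P_0,U,Q_j)$ with $x=\sqrt{24(K+\ell)}$. This gives $P_0^n[\mathcal A\in O_j]\ge\frac14e^{-J_2-x}$. Summing over $j\ge1$,
$$\beta\ge\tfrac18\,\beta\exp\Big(\delta(K+\ell)-\sqrt{24(K+\ell)}\Big).$$
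Since $\delta(K+\ell)\ge C_0\sqrt{K+\ell}$, this is false for large $C_0$. ∎

### C.3 Proof of Proposition 3.10

Extra samples can be ignored, so it suffices to rule out $n=\lfloor n_0/(1+2\theta)^4\rfloor$. Put $\eta=\alpha^{1/2}$, $\eta'=\alpha^{2/3}$ and $\alpha'=(1+2\theta)\alpha$. By (B.1), $\sqrt n\,\eta'\to\infty$ and $\epsilon n\eta'\to\infty$.

*Reduction to a coin.* As $r<\frac12$ and $\theta$ is small, there is a symmetric distribution $P$ with density $1+\theta$ on $[-(1+\theta)r,(1+\theta)r]$. For $|p-\frac12|\le\eta$, let
$$P_p=(1-p)P(\cdot\mid x<0)+pP(\cdot\mid x>0).$$
For small $\alpha$ this distribution is admissible, with median
$$m_p=\frac{p-1/2}{(1+\theta)(1+|2p-1|)}.$$
The inverse map $m_p\mapsto p$ is $(1+2\theta)$-Lipschitz. Project the output of $\mathcal A$ onto the range of $m_p$ and invert. This gives an estimate $\hat p\in[\frac12-\eta,\frac12+\eta]$ with $\mathbb P(|\hat p-p|<\alpha')\ge1-\beta$.

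Let $Q_k$ be the law of $\hat p$ given that exactly $k$ samples are positive. It does not depend on $p$. Samples with $k$ and with $k+1$ positive entries can be coupled at Hamming distance one. So the densities $q_k=dQ_k/dQ_0$ satisfy $q_{k\pm1}\le e^\epsilon q_k$ almost everywhere.

*Averaging over $p$.* Let $\mathcal K=\{k:|k/n-\frac12|\le\eta+\eta'\}$. By Chebyshev's inequality, the number of positive samples lies in $\mathcal K$ with probability $1-o(1)$. Average over $p$ uniform on $[\frac12-\eta,\frac12+\eta]$. With $\zeta_k\sim\mathrm{Beta}(k+1,n-k+1)$, we obtain
$$1-\beta\le o(1)+\frac1{2\eta(n+1)}\int\sum_{k\in\mathcal K}q_k(t)\,\mathbb P(|\zeta_k-t|<\alpha')\,Q_0(dt).\tag{C.1}$$
The variable $\zeta_k$ is a central order statistic of $n+1$ uniform variables. So $2\sqrt n(\zeta_k-k/n)$ tends to $Z$ in Kolmogorov distance, uniformly over $k\in\mathcal K$. The probability in (C.1) is therefore $\chi(|k/n-t|)+o(1)$, where
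$$\chi(s)=\mathbb P\big(|s+Z/(2\sqrt n)|<\alpha'\big).$$
The function $\chi$ is decreasing on $[0,\infty)$ and is $\sqrt n$-Lipschitz.

*Comparison with Laplace noise.* Fix $t$ with $|t-\frac12|\le\eta$, and write $q(I)=\sum_{k\in I}q_k(t)$. For $0\le s\le\eta'/2$, let $I=\{k:|k/n-t|\le s\}$. Split $I$ into a left and a right half, each with at most $M=ns+1$ elements. The set $\mathcal K$ has at least $M'=\lfloor n\eta'/2\rfloor$ further elements on each side of $I$.

If $k_0=\min I$, the left half has mass at most $q_{k_0}\frac{e^{\epsilon M}-1}{e^\epsilon-1}$. The elements of $\mathcal K$ to the left of $I$ have mass at least $q_{k_0}\frac{1-e^{-\epsilon M'}}{e^\epsilon-1}$. The same comparison holds on the right. Since $\epsilon M'\to\infty$,
$$\frac{q(I)}{q(\mathcal K)}\le\frac{1-e^{-\epsilon M}}{1-e^{-\epsilon M'}}\le\mathbb P\Big(\frac{|\Lambda|}{\epsilon n}\le s+\frac1n\Big)+o(1).$$
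The last bound on $q(I\cap\mathcal K)/q(\mathcal K)$ also holds for $s>\eta'/2$, where it is $1-o(1)$. The two properties of $\chi$ now give
$$\sum_{k\in\mathcal K}q_k(t)\,\chi(|k/n-t|)\le\Big(\mathbb E\,\chi\Big(\frac{|\Lambda|}{\epsilon n}\Big)+o(1)\Big)q(\mathcal K).$$
Finally, $\int q(\mathcal K)\,dQ_0=|\mathcal K|=(1+o(1))2\eta n$. So (C.1) yields
$$\beta\ge\mathcal E\Big(\frac1{2\alpha'\sqrt n},\frac1{\alpha'\epsilon n}\Big)-o(1).$$
Both arguments are at least $1+2\theta$ times those that define $n_0$. This contradicts (∗). ∎

## D Proofs for Section 1.1: The Main Results

### D.1 Proof of Theorem 1.4

For the upper bound, apply Theorem 3.6 with $\epsilon/(1+9\theta)$ in place of $\epsilon$, and use Lemma 3.1(d). Rounding $n$ is harmless because $N\ge\ell$. The running time is Proposition 4.1.

Proposition 3.8 with $x=\sqrt{24\ell}$ gives $n_{\rm sc}E\ge\ell-\sqrt{24\ell}-\log4$. If $R\ge\varrho$, Proposition 3.9 supplies the term $N_{\rm glob}$. If $R<\varrho$, then $K=0$, and $f\ge2E$ gives $N_{\rm glob}\le\ell/E$. ∎

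### D.2 Proof of Corollary 1.5

By Lemma 3.1(a) and (c), $N=\Theta(\ell/E+K/(\epsilon r))$. For $\beta\le\beta_0$ small enough, Theorem 1.4 shows that $n_{\rm sc}$ has this order. For $\beta_0\le\beta\le\frac14$, the upper bound follows by monotonicity in $\beta$. The lower bound follows from Proposition 3.8 with $x=\frac12$ and from the first part of Proposition 3.9. When $K$ is bounded, $K/(\epsilon r)=O(1/E)$.

It remains to estimate $E=\Theta(1-\min M_a)$. For any feasible $(u,w)$, Taylor expansion in (3.1) gives
$$1-M_a(u,w)=(2a-h)w+hu-\Theta\big((2a+h)w^2+(h+2g)u^2\big).$$
The linear part is at most $bw+2au$. Since $u\le w$ and $2a+2h+2g=1-2z\ge\frac12$, the quadratic part is $\Omega(aw^2+u^2)$. Maximizing over $u$ and $w$ separately gives
$$E=O\big(a\min\{a,\epsilon\}+b\min\{b/a,\epsilon\}\big).$$
For the matching lower bound, let $c>0$ be a small constant. Take $u=w=c\min\{a,\epsilon\}$ for the first term. When $b>0$, take $u=0$ and $w=c\min\{b/a,\epsilon\}$ for the second. ∎

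### D.3 Proof of Theorem 1.3

Passing to subsequences, we may assume that $\beta$ is bounded away from zero or that $\beta\to0$.

*Suppose $\beta$ is bounded away from zero.* For $c\le1$, replacing $\epsilon$ by $c\epsilon$ multiplies $n_0$ by at most $1/c$. So Theorem 3.7, with arbitrarily small $\theta$, gives the upper bound. Propositions 3.9 and 3.10 give the lower bound. Here we use that if $K$ is bounded, then $K/(\epsilon r)=o(n_0)$ by (B.1).

*Suppose $\beta\to0$.* We evaluate $N$ in Theorem 1.4. For small $\alpha$ we have $a=\alpha$, $2a\le h$ and $2a\le r$. Then $M_a$ is nondecreasing in $w$, so the minimum in (3.1) has $u=w$. It equals
$$\tfrac12e^{-w}+(\tfrac12-2a)e^w+2a\qquad\text{at}\qquad w=\tfrac12\min\{\epsilon,-\log(1-4a)\}.$$
Expanding gives $E\sim E_0:=\alpha v-v^2/8$, where $v=\min\{\epsilon,4\alpha\}$.

Let $Y=Z/(2\sqrt n)+\Lambda/(\epsilon n)$. For $\delta\in(0,1)$, the Chernoff bound with parameter $(1-\delta)vn$ gives
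$$\mathbb P(|Y|\ge\alpha)\le\tfrac2\delta e^{-(1-\delta)nE_0}.$$
In the other direction,
$$\mathbb P(Y\ge\alpha)\ge\mathbb P\big(Z\ge v\sqrt n/2\big)\,\mathbb P\big(\Lambda\ge\epsilon n(\alpha-v/4)\big)\ge e^{-nE_0-C\log(2+nE_0)}.$$
Here we used $\epsilon(\alpha-v/4)=v(\alpha-v/4)$ and $v^2\le8E_0$. Hence $n_0\sim\ell/E_0\sim\ell/E$.

If $K\le\ell/\sqrt\alpha$, then $N_{\rm glob}$ and $K/(2\epsilon r)$ are both $O(\ell/(\epsilon\sqrt\alpha))$. This is $o(\ell/E)$, because $E\le\frac32\epsilon\alpha$. Otherwise $K/\ell\to\infty$, and Lemma 3.1(c) gives $N_{\rm glob}\sim K/(2\epsilon r)$. In both cases $N\sim\max\{n_0,K/(2\epsilon r)\}$. The running time is Proposition 4.1. ∎
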